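# On the rigidity of Hodge–Tate local systems

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Notation and conventions
3. Reminders on almost de Rham representations
4. Filtrations stable under a nilpotent operator
5. The filtrations attached to a local system
6. The local system attached to a family of filtrations
7. Rigid representations
8. Hodge–Tate loci

## 1. Introduction

This article settles the *rigidity problem for Hodge–Tate local systems*: if a $p$-adic local system on a connected smooth rigid analytic variety is Hodge–Tate at one classical point, is it so at all of them? Liu and Zhu proved the corresponding statement for the de Rham property ([LZ] 1.3). Shimizu proved that the generalized Hodge–Tate weights are constant, answered the question affirmatively in rank at most two, and left it open in higher rank ([Sh] 1.1, 1.5 and the lines that follow). Petrov answered it affirmatively for $\mathbb Z_p$-local systems on algebraic varieties, by a global argument, and suggested that it might fail on rigid varieties that are not partially proper ([Pe] §1).

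We show that rigidity fails from rank three on, and we determine exactly the Hodge–Tate representations $V$ for which it holds. Let $m_j$ be the multiplicity of the weight $j$ in $V$. Call an interval of integers $[a,b]$ *critical* if
$$\dim_K\,(V\otimes t^aB_{\rm dR}^+/t^{b+1}B_{\rm dR}^+)^{G_K}<m_a+\dots+m_b$$
and if it is minimal with this property. Then *every local system on a connected smooth variety having $V$ as one of its fibres is Hodge–Tate if and only if $m_am_{a+1}\cdots m_b\le 1$ for every critical interval $[a,b]$* (7.2).

After fixing notation in section 2, we recall in section 3 Fontaine's description of representations with integer weights by filtered spaces with a nilpotent operator. Section 4 studies the deformations of such filtrations that satisfy Griffiths transversality. The criterion comes from there (4.3 and 4.4). Section 5 attaches such a deformation to a local system, using the work of Liu–Zhu, Shimizu and Petrov, and proves that the criterion is sufficient (5.3). Section 6 goes the other way, by modifying bundles on the Fargues–Fontaine curve (6.4). Section 7 contains the main theorem and two consequences: rigidity holds for all local systems with given multiplicities if and only if $m_jm_{j+1}\le1$ for all $j$ (7.3), and the theorem of Liu and Zhu has a converse (7.4). In the last section we construct a $\mathbb Q_p$-local system on projective space that is Hodge–Tate exactly along a hyperplane (8.3). Without a lattice, rigidity therefore fails even on $\mathbb P^1$. We deduce that every Zariski closed subset of an affinoid or of a quasi-projective variety is a Hodge–Tate locus (8.4).

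## 2. Notation and conventions

*Filtrations are decreasing, indexed by $\mathbb Z$, and finite. Intervals are finite non-empty intervals of $\mathbb Z$. Rigid varieties are viewed as quasi-separated adic spaces.*

**2.1.** We fix a finite extension $K$ of $\mathbb Q_p$ and an algebraic closure $\overline K$, with completion $C$. We write $G_K=\mathrm{Gal}(\overline K/K)$, $\chi$ for the cyclotomic character, and $K_\infty=K(\mu_{p^\infty})$. We put $B^+=B_{\rm dR}^+$ and $B=B^+[1/t]$. Both are $\overline K$-algebras.

A *representation* is a continuous finite-dimensional $\mathbb Q_p$-representation. Its *weights* are the negatives of the eigenvalues of its Sen operator, so that $\mathbb Q_p(-j)$ has weight $j$. A representation is Hodge–Tate if and only if its Sen operator is semisimple with integer eigenvalues [Sen].

**2.2.** A *local system* on a rigid variety $X$ over $K$ is an étale $\mathbb Q_p$-local system in the sense of de Jong. It admits a $\mathbb Z_p$-lattice in a neighbourhood of each point, but not always globally. Local systems satisfy pro-étale descent ([dJ] §4, [KL] §8.4 and §9.1).

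Let $\mathbb L$ be a local system and $y$ a classical point, with residue field $k(y)$ embedded in $\overline K$. The fibre $\mathbb L_y$ is a representation of $G_{k(y)}$. The *Hodge–Tate locus* of $\mathbb L$ is the set of classical points $y$ such that $\mathbb L_y$ is Hodge–Tate. We call $\mathbb L$ *Hodge–Tate* if this locus contains every classical point.

**2.3.** Let $S=\mathrm{Spa}(R,R^+)$ be an affinoid perfectoid space over $K$ admitting a $K$-morphism to $\mathrm{Spa}(C)$. We write $B^+(R)$ for its de Rham period ring and put $B(R)=B^+(R)[1/t]$. The ring $B^+(R)$ is $t$-adically complete and has no $t$-torsion, and $B^+(R)/t=R$. It has a unique structure of $K$-algebra lifting that of $R$. A *geometric point* of $S$ is a morphism $\mathrm{Spa}(C',\mathcal O_{C'})\to S$, with $C'$ complete and algebraically closed.

A *lattice* in a finite projective $B(R)$-module is a finite projective $B^+(R)$-submodule that generates it. Two lattices that agree at every geometric point are equal. Indeed, $R$ embeds in the product of the fields $C'$. Hence an element of $B(R)$ lies in $B^+(R)$ as soon as its image lies in $B^+(C')$ at every geometric point, and we apply this to the values on one lattice of the linear forms on the other.

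## 3. Reminders on almost de Rham representations

**3.1.** Let $k$ be a field of characteristic $0$. A *triple* $(D,N,F)$ over $k$ consists of a finite-dimensional $k$-vector space $D$, a nilpotent endomorphism $N$, and a filtration $F$ stable under $N$. We put $m_j=\dim \mathrm{gr}^j_FD$, and write $\mathrm{gr}^j_FN$ for the endomorphism induced on $\mathrm{gr}_F^jD$.

An interval $[a,b]$ is *critical* if $N$ is non-zero on $F^a/F^{b+1}$ and $[a,b]$ is minimal for inclusion with this property. There is no critical interval if and only if $N=0$. If $\mathrm{gr}_FN=0$, every critical interval satisfies $a<b$. We shall consider the following condition:

$$m_am_{a+1}\cdots m_b\le 1\quad\text{for every critical interval }[a,b].\tag{3.1.1}$$

**3.2.** Let $(D,N,F)$ be a triple over $K$. We let $G_K$ act on $D\otimes_KB$ by
$$\sigma(d\otimes z)=\exp(\log\chi(\sigma)\,N)(d)\otimes\sigma(z).\tag{3.2.1}$$
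This action preserves the lattice
$$\Lambda(F)=\sum_jF^j\otimes_Kt^{-j}B^+.\tag{3.2.2}$$

Let $V$ be a representation of $G_K$ with integer weights. By Fontaine's theory ([Fo] §§3–4; see also [BHS] §§3.1–3.2), there is a triple $(D,N,F)$ over $K$, unique up to isomorphism, with an equivariant $B^+$-linear isomorphism
$$V\otimes_{\mathbb Q_p}B^+\simeq\Lambda(F).\tag{3.2.3}$$
We call it *the triple of $V$*; it is usually denoted $D_{\rm pdR}(V)$. Its formation is exact, functorial, and compatible with finite extensions of $K$. The critical intervals of $V$ are by definition those of its triple.

Since $\Lambda(F)/t\Lambda(F)=\bigoplus_j\mathrm{gr}^j_FD\otimes_KC(-j)$, the Sen operator of $V$ is $\bigoplus_j(\mathrm{gr}^j_FN-j)$. Thus $m_j$ is the multiplicity of the weight $j$, and
$$V\text{ is Hodge–Tate}\iff\mathrm{gr}_FN=0,\qquad V\text{ is de Rham}\iff N=0.\tag{3.2.4}$$

Fontaine's decompletion of $V\otimes B^+$, with the operator $\phi$ given by the infinitesimal action of $\mathrm{Gal}(K_\infty/K)$, is
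$$D^+_{\rm dif}(V)=\sum_jF^j\otimes_Kt^{-j}K_\infty[[t]],\qquad\phi=N+t\partial_t.\tag{3.2.5}$$
After extension of scalars to $K_\infty$, the $G_K$-invariants of $V\otimes t^aB^+/t^{b+1}B^+$ are the kernel of $\phi$ on $t^aD^+_{\rm dif}(V)/t^{b+1}D^+_{\rm dif}(V)$, which is the kernel of $N$ on $F^a/F^{b+1}$. So the critical intervals of $V$ are those described in the introduction.

> **Lemma 3.3.** Let $\alpha\colon G_K\to\mathbb Z_p^\times$ be an unramified character and $q\ge1$ an integer. There exists a non-split extension of $\mathbb Q_p$ by $\alpha(-q)$. Every such extension is Hodge–Tate and is not de Rham.

Put $U=\alpha(-q)$. Tate's Euler characteristic formula gives $H^1(G_K,U)\ne0$. The extensions are Hodge–Tate because their two weights are distinct integers. By the formulas of Bloch and Kato ([BK] 3.8 and 3.8.4), the classes of de Rham extensions form a space of dimension
$$\dim_{\mathbb Q_p}D_{\rm dR}(U)/\mathrm{Fil}^0+\dim_{\mathbb Q_p}U^{G_K}+\dim_{\mathbb Q_p}D_{\rm cris}(U^\vee(1))^{\varphi=1}.$$
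The first two terms vanish because $U$ has weight $q\ge1$. The third vanishes because Frobenius has slope $-q-1$ on $D_{\rm cris}(U^\vee(1))$.

## 4. Filtrations stable under a nilpotent operator

In this section, $k$ is a field of characteristic $0$ and $(D,N,F)$ is a triple over $k$.

**Definition 4.1.** Let $X$ be a smooth $k$-scheme, or $\mathrm{Spec}\,k[[x]]$. A *family of filtrations* of $(D,N)$ over $X$ is a filtration $\mathcal F$ of $D\otimes_k\mathcal O_X$ by local direct summands such that, for all $j$,
$$N\mathcal F^j\subset\mathcal F^j\quad\text{and}\quad\partial\mathcal F^j\subset\mathcal F^{j-1}.\tag{4.1.1}$$
Here $\partial$ runs over the local vector fields in the first case, and $\partial=d/dx$ in the second. It acts on the factor $\mathcal O_X$.

**4.2.** We choose a grading $D=\bigoplus_jD_j$ with $F^j=\bigoplus_{i\ge j}D_i$. For an endomorphism $u$, we write $u_{ij}\colon D_j\to D_i$ for its components. Then $N_{ji}=0$ for $j<i$.

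Let $\Sigma$ be the set of intervals $[i,j]$ such that $N_{ji}\ne0$. The operator $N$ is non-zero on $F^a/F^{b+1}$ if and only if $[a,b]$ contains an element of $\Sigma$. Hence the critical intervals are the minimal elements of $\Sigma$.

> **Proposition 4.3.** Suppose that $\mathrm{gr}_FN=0$ and that (3.1.1) holds. Then $\mathrm{gr}_{\mathcal F}N=0$ for every family of filtrations $\mathcal F$ over $k[[x]]$ that reduces to $F$ modulo $x$.

The module $\mathcal F^j$ is complementary to $\bigoplus_{i<j}D_i[[x]]$. So for $d\in D_j$ there is a unique $g(d)\in\mathcal F^j$ such that $g(d)-d\in\bigoplus_{i<j}D_i[[x]]$. This defines a unipotent automorphism $g$ of $D[[x]]$, equal to the identity modulo $x$, which carries $F^j[[x]]$ onto $\mathcal F^j$.

Put $h=g^{-1}$ and $\theta=hg'$, where the prime denotes $d/dx$. The endomorphism $\theta$ strictly lowers the degree, and by (4.1.1) it maps $F^j[[x]]$ into $F^{j-1}[[x]]$. It is therefore homogeneous of degree $-1$, with components $\theta_j\colon D_j[[x]]\to D_{j-1}[[x]]$. Writing $\mathrm{ord}$ for the $x$-adic order, we put
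$$e_j=1+\mathrm{ord}(\theta_j)\in\mathbb Z_{\ge1}\cup\{\infty\},\qquad\ell(i,j)=e_{i+1}+\dots+e_j\quad(i\le j).\tag{4.3.1}$$

For $i<j$, the components $g_{ij}$ and $h_{ij}$ have no constant term. The equations $g'=g\theta$ and $h'=-\theta h$ give
$$g'_{ij}=g_{i,j-1}\theta_j,\qquad h'_{ij}=-\theta_{i+1}h_{i+1,j}.$$
As $k$ has characteristic $0$, induction on $j-i$ yields
$$\mathrm{ord}(g_{ij})\ge\ell(i,j),\qquad\mathrm{ord}(h_{ij})\ge\ell(i,j),\tag{4.3.2}$$
with equality when $m_i=\dots=m_j=1$.

Through $g$, the endomorphism $\mathrm{gr}^c_{\mathcal F}N$ is identified with
$$(hNg)_{cc}=\sum_{[i,j]\in\Sigma,\ i\le c\le j}h_{cj}N_{ji}g_{ic}.\tag{4.3.3}$$
The term of index $[i,j]$ has order at least $\ell(i,j)$. It is thus enough to prove that $\ell$ is infinite on all of $\Sigma$.

Suppose not. Let $w<\infty$ be the minimum of $\ell$ on $\Sigma$. Among the intervals of $\Sigma$ where it is attained, choose $[a,b]$ with $a$ as small as possible. Since every $e_j$ is at least $1$, this interval is minimal in $\Sigma$, hence critical, and $a<b$. Since $w$ is finite, the maps $\theta_{a+1},\dots,\theta_b$ are non-zero, so $m_j\ge1$ for all $j\in[a,b]$. Condition (3.1.1) now forces $m_a=\dots=m_b=1$.

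Consider (4.3.3) for $c=a$. The term of index $[a,b]$ is $h_{ab}N_{ba}$, and has order exactly $w$. Let $[i,j]$ be any other index in the sum.

- If $i<a$, then $\ell(i,j)>w$ by the choice of $a$.
- If $i=a$, then $j>b$ by the minimality of $[a,b]$ in $\Sigma$, and again $\ell(i,j)>w$.

Hence $\mathrm{gr}^a_{\mathcal F}N\neq0$. But this is a nilpotent endomorphism of a free $k[[x]]$-module of rank one, a contradiction.

> **Proposition 4.4.** Suppose that $\mathrm{gr}_FN=0$ and that (3.1.1) fails. Then there is a family of filtrations $\mathcal F$ over $\mathbb A^1_k$ such that $\mathcal F_0=F$, and $\mathrm{gr}_{\mathcal F_y}N\ne0$ for every closed point $y\ne0$.

Let $[a,b]$ be a critical interval with $m_a\cdots m_b\ge2$. Then $a<b$, all of $m_a,\dots,m_b$ are positive, and there is $c\in[a,b]$ with $m_c\ge2$. The map $n=N_{ba}$ is non-zero, and it is the only non-zero component of $N$ on $F^a/F^{b+1}$.

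We choose non-zero vectors $u_j\in D_j$ for $a\le j<b$, and non-zero linear forms $\lambda_j$ on $D_j$ for $a<j\le b$. We require $\lambda_j(u_j)=1$ for $a<j<b$, $j\ne c$, together with the following conditions, which can be met because $m_c\geq 2$ and $n\neq0$:

1. if $a<c<b$, then $\lambda_c(u_c)=0$ and $\lambda_b(nu_a)=1$;
2. if $c=a$, then $\lambda_b\circ n\ne0$ and $\lambda_b(nu_a)=0$;
3. if $c=b$, then $nu_a\ne0$ and $\lambda_b(nu_a)=0$.

Define an endomorphism $\theta$ of degree $-1$ by $\theta(d)=\lambda_j(d)u_{j-1}$ for $d\in D_j$ and $a<j\le b$, and by $\theta=0$ on the other $D_j$. Put
$$\mathcal F^j=e^{x\theta}(F^j\otimes_kk[x]).\tag{4.4.1}$$
The second inclusion of (4.1.1) holds because $\theta$ has degree $-1$. The module $\mathcal F^j$ is constant for $j\le a$ and for $j>b$. To check stability under $N$ and to compute $\mathrm{gr}^c_{\mathcal F}N$, we may therefore replace $D$ by $F^a/F^{b+1}$, so that $N=n$. We then have
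$$e^{-x\theta}Ne^{x\theta}=\sum_{r,s\ge0}\frac{(-1)^rx^{r+s}}{r!\,s!}\,\theta^rn\theta^s.\tag{4.4.2}$$
The operator $\theta^rn\theta^s$ maps $D_{a+s}$ to $D_{b-r}$ and kills the other summands.

In case 1, the relation $\lambda_c(u_c)=0$ shows that this operator vanishes unless $a+s\le c\le b-r$. So no term of (4.4.2) lowers the degree. The only term of degree $0$ comes from $\theta^{b-c}n\theta^{c-a}$, which is the non-zero endomorphism $d\mapsto\lambda_c(d)u_c$ of $D_c$.

In cases 2 and 3 we have $\theta n\theta=0$, so only the terms with $r=0$ or $s=0$ remain. They have target $D_b$ or source $D_a$, and therefore do not lower the degree. The terms of degree $0$ come from
$$\theta^{b-a}n\colon d\mapsto\lambda_b(nd)\,u_a\ \text{ on }D_a,\qquad n\theta^{b-a}\colon d\mapsto\lambda_b(d)\,nu_a\ \text{ on }D_b.$$
The one that acts on $D_c$ is non-zero.

In all cases $\mathcal F$ is stable under $N$, and $\mathrm{gr}^c_{\mathcal F}N$ is $x^{b-a}$ times a non-zero constant endomorphism. The proposition follows.

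**Remark 4.5.** The smallest example has a basis $d_1,d_2,d_3$ with $Nd_1=d_3$ and $Nd_2=Nd_3=0$. The filtration has $\mathcal F^0=D[x]$ and $\mathcal F^2=0$, and $\mathcal F^1$ is spanned by $d_3+xd_2$. In $\mathrm{gr}^0_{\mathcal F}$ we have $Nd_1=-xd_2$.

## 5. The filtrations attached to a local system

**5.1.** Let $\mathbb L$ be a local system of rank $r$ on a smooth rigid variety $X$ over $K$. We use the Riemann–Hilbert functor of Liu and Zhu ([LZ] 3.8), in the decompleted form due to Shimizu ([Sh] 2.5 and §4.1; see also [Pe] 3.4 and [GW] 1.7). It provides a covering of $X$ by connected affinoids $Y=\mathrm{Spa}(A,A^\circ)$, and for each of them the following data, where $A_\infty=A\otimes_KK_\infty$:

- a free $A_\infty[[t]]$-module $M$ of rank $r$;
- an additive operator $\phi$ on $M$ such that $\phi(fm)=t\partial_t(f)m+f\phi(m)$;
- a $K_\infty[[t]]$-linear connection $\nabla\colon M\to t^{-1}M\otimes_A\Omega^1_Y(Y)$ that commutes with $\phi$.

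The construction is compatible with pullback. In particular, for a classical point $y$ of $Y$ and a $K$-embedding $k(y)\to\overline K$, the base change of $(M,\phi)$ to $(k(y)K_\infty)[[t]]$ is $D^+_{\rm dif}(\mathbb L_y)$. So the operator $\phi$ on $M/tM$ specializes to the Sen operator of $\mathbb L_y$.

Finally, if $X$ is geometrically connected, the multiset of weights of $\mathbb L_y$ does not depend on $y$ ([Sh] 1.1).

The next lemma is a formal version of a construction of Petrov ([Pe] §1).

> **Lemma 5.2.** Let $k$ be a field of characteristic $0$ and $M$ a finite free $k[[x,t]]$-module. Let $\phi\colon M\to M$ and $\nabla\colon M\to t^{-1}M$ be commuting operators satisfying the Leibniz rule for $t\partial_t$ and $\partial_x$ respectively. Suppose that the characteristic polynomial of $\phi$ on $M/tM$ is $\prod_{j\in\mathbb Z}(T+j)^{m_j}$. Let $\mathcal D$ be the generalized kernel of $\phi$ on $M[1/t]$, and put $\mathcal F^j=\mathcal D\cap t^jM$.
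>
> (i) The $k[[x]]$-module $\mathcal D$ is finite free and the $\mathcal F^j$ are direct summands. Their formation commutes with reduction modulo $x$.
>
> (ii) Multiplication by $t^{-j}$ identifies $(\mathrm{gr}^j_{\mathcal F}\mathcal D,\phi)$ with the generalized kernel of $\phi+j$ on $M/tM$, equipped with $\phi+j$.
>
> (iii) Put $D=\mathcal D/x\mathcal D$ and let $N$ be the endomorphism induced by $\phi$. There is an isomorphism $\mathcal D\simeq D[[x]]$, lifting the identity, under which $\phi=N$ and $\mathcal F$ is a family of filtrations of $(D,N)$.

For $i<i'$, the operator $\phi$ is linear on the finite free $k[[x]]$-module $t^iM/t^{i'}M$, and its characteristic polynomial is a product of factors $T-q$ with $q\in\mathbb Z$. This module is therefore the direct sum of its generalized eigenspaces. Taking the generalized kernel is exact on these modules and commutes with reduction modulo $x$.

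On $t^jM/t^{j+1}M$, the operator $\phi$ corresponds to $\phi+j$ on $M/tM$, so its generalized kernel has rank $m_j$. It follows that the generalized kernel of $\phi$ on $t^iM/t^{i'}M$ is independent of $i\ll0$ and $i'\gg0$. As $M$ is $t$-adically complete, it is then equal to $\mathcal D$. This proves (i) and (ii).

Since $\nabla$ commutes with $\phi$, it preserves $\mathcal D$, and it maps $\mathcal F^j$ into $\mathcal F^{j-1}$. A finite free $k[[x]]$-module with connection has a basis of horizontal sections. In such a basis $\nabla=\partial_x$ and $\phi$ is constant, whence (iii).

> **Proposition 5.3.** Let $\mathbb L$ be a local system on a connected smooth rigid variety $X$ over $K$, and $y_0$ a classical point such that $V=\mathbb L_{y_0}$ is Hodge–Tate.
>
> (i) The Hodge–Tate locus of $\mathbb L$ is the set of classical points of a closed analytic subset of $X$.
>
> (ii) If the triple of $V$ satisfies (3.1.1), then $\mathbb L$ is Hodge–Tate.

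Every connected component of $X\otimes_Kk(y_0)$ is finite and surjective over $X$. We may therefore assume that $y_0$ is $K$-rational, so that $X$ is geometrically connected. Let $(D,N,F)$ be the triple of $V$, and put
$$P(T)=\prod_{m_j\ne0}(T+j).$$

Let $Y$, $A$ and $M$ be as in 5.1. The ring $A_\infty$ is reduced and the weights are constant, so the characteristic polynomial of $\phi$ on $M/tM$ is $\prod_j(T+j)^{m_j}$. A classical point $y$ of $Y$ is in the Hodge–Tate locus if and only if $P(\phi)$ vanishes on $(M/tM)\otimes_Ak(y)$. Expanding the matrix entries of $P(\phi)$ in a $K$-basis of $K_\infty$, we see that this is the vanishing at $y$ of finitely many elements of $A$. This proves (i).

A closed analytic subset of the connected smooth variety $X$ that contains a non-empty open set is all of $X$. For (ii), it thus suffices to show that $P(\phi)=0$ on $M/tM$ when $Y$ contains $y_0$.

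Choose formal coordinates $x_1,\dots,x_d$ at $y_0$. As $A$ is a noetherian domain, they give an injection $A_\infty\to K_\infty[[x_1,\dots,x_d]]$. For $c\in K^d$, let
$$\rho_c\colon A_\infty\to K_\infty[[x]]$$
be the homomorphism obtained by substituting $x_i=c_ix$. The kernels of the $\rho_c$ have zero intersection, so it is enough to prove that $P(\phi)$ vanishes after base change by each $\rho_c$.

The pullback of $(M,\phi,\nabla)$ by $\rho_c$ satisfies the hypotheses of 5.2 with $k=K_\infty$, and its reduction modulo $x$ is $D^+_{\rm dif}(V)$. By 5.2 and (3.2.5), we obtain a family of filtrations $\mathcal F$ of $(D\otimes_KK_\infty,N)$ over $K_\infty[[x]]$ that reduces to $F\otimes_KK_\infty$. By 4.3 we have $\mathrm{gr}_{\mathcal F}N=0$. In view of 5.2(ii), this says that each $\phi+j$ vanishes on its generalized kernel in the pullback of $M/tM$. Hence $P(\phi)$ vanishes on that pullback, as required.

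## 6. The local system attached to a family of filtrations

**6.1.** For $S=\mathrm{Spa}(R,R^+)$ as in 2.3, let $\mathrm{FF}_S$ be the relative Fargues–Fontaine curve of the tilt of $S$. It carries a Cartier divisor $\infty$, and its completion along $\infty$ has ring $B^+(R)$. We use the following three results.

(a) Let $\mathcal V$ be a vector bundle on $\mathrm{FF}_S$ and $\Lambda$ a lattice in $\widehat{\mathcal V}_\infty[1/t]$. There is a unique bundle that equals $\mathcal V$ outside $\infty$ and has completion $\Lambda$. We call it the *modification* of $\mathcal V$ by $\Lambda$. It is compatible with base change in $S$. Over a geometric point, enlarging the lattice by length one raises the degree by one (Beauville–Laszlo gluing; [FS] III.3).

(b) Over a geometric point, every vector bundle is a direct sum of stable bundles $\mathcal O(\lambda)$, with $\lambda\in\mathbb Q$. If $\lambda=d/h$ in lowest terms, $\mathcal O(\lambda)$ has rank $h$ and degree $d$. We have $H^0(\mathcal O)=\mathbb Q_p$, and $H^0(\mathcal O(\lambda))=0$ for $\lambda<0$. The bundle $\mathcal End(\mathcal O(\lambda))$ is trivial, and its global sections form a division algebra ([FF] §8.2; [FS] II.2.14).

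(c) For a vector bundle on $\mathrm{FF}_S$, the set of points of $S$ where it is geometrically trivial is open. The functor $\mathbb L\mapsto\mathbb L\otimes_{\mathbb Q_p}\mathcal O$ is an equivalence between local systems on $S$ and bundles that are trivial at every geometric point. This is due to Kedlaya and Liu ([KL] 7.3.7 and 8.5.12; [FS] II.2.19 and II.2.20).

**6.2.** Let $V$ be a representation of $G_K$ with integer weights, and $(D,N,F)$ its triple. We fix an isomorphism (3.2.3). Let $X$ be a smooth $K$-scheme of finite type, and $\mathcal F$ a family of filtrations of $(D,N)$ over $X$. We do not require $F$ to be a member of this family.

A *test object* is a $K$-morphism $S\to X^{\rm an}$, with $S=\mathrm{Spa}(R,R^+)$ as in 2.3, that factors through the analytification of an affine open subset of $X$. The test objects that are pro-étale over $X^{\rm an}$ form a basis of its pro-étale site. We write $\underline V$ for the pullback to $S$ of the local system on $\mathrm{Spa}(K)$ defined by $V$.

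A test object gives a $K$-morphism $y\colon\mathrm{Spec}\,R\to X$. We make two choices:

- a lifting $\tilde y\colon\mathrm{Spec}\,B^+(R)\to X$ of $y$ over $K$, which exists because $X$ is smooth and $y$ factors through an affine open subset;
- a continuous $K$-homomorphism $\iota\colon C\to R$.

The second choice trivializes $\underline V$. By (3.2.3), it identifies $(\underline V\otimes\mathcal O)^\wedge_\infty[1/t]$ with $D\otimes_KB(R)$. In this module we define the lattice
$$\Lambda_S=\sum_jt^{-j}\,\tilde y^*\mathcal F^j.\tag{6.2.1}$$
It is finite projective because $\mathcal F$ splits over an affine open subset.

> **Lemma 6.3.** The lattice $\Lambda_S$ in $(\underline V\otimes\mathcal O)^\wedge_\infty[1/t]$ depends neither on $\tilde y$ nor on $\iota$. It is therefore compatible with all morphisms of test objects.

By 2.3, we may assume that $R=C'$ is a complete algebraically closed field.

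Let $\tilde y_1$ and $\tilde y_2$ be two liftings, and $x_1,\dots,x_d$ étale coordinates near the image of $y$. The elements $\delta_i=\tilde y_2^*x_i-\tilde y_1^*x_i$ lie in $tB^+(C')$. For a local section $s$ of $D\otimes\mathcal O_X$, we have Taylor's formula
$$\tilde y_2^*s=\sum_{\nu\in\mathbb N^d}\frac{\delta^\nu}{\nu!}\,\tilde y_1^*(\partial^\nu s).\tag{6.3.1}$$
Indeed, on functions both sides are $K$-algebra homomorphisms that lift $y$ and agree on the coordinates. If $s$ is a section of $\mathcal F^j$, then $\partial^\nu s$ is a section of $\mathcal F^{j-|\nu|}$ by (4.1.1). Hence $t^{-j}\tilde y_2^*s$ belongs to the lattice defined by $\tilde y_1$. By symmetry, the two lattices are equal.

Two choices of $\iota$ differ by an element $\sigma\in G_K$. Since (3.2.3) is equivariant for the action (3.2.1), the two identifications with $D\otimes_KB(C')$ differ by $\exp(\log\chi(\sigma)N)\otimes1$. This automorphism preserves (6.2.1), because $N$ preserves each $\mathcal F^j$.

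> **Proposition 6.4.** For a test object $S$, let $\mathcal E_S$ be the modification of $\underline V\otimes\mathcal O$ by $\Lambda_S$. Let $X^{\rm adm}\subset X^{\rm an}$ be the set of points at which this bundle is geometrically trivial.
>
> (i) The set $X^{\rm adm}$ is open. It carries a local system $\mathbb L$ with functorial isomorphisms $\mathbb L|_S\otimes\mathcal O\simeq\mathcal E_S$ for the test objects $S$ over $X^{\rm adm}$.
>
> (ii) For a classical point $y$ of $X^{\rm adm}$, the representation $\mathbb L_y$ has integer weights, and its triple is $(D\otimes_Kk(y),N,\mathcal F_y)$.
>
> (iii) If $y\in X(K)$ and $\mathcal F_y=F$, then $y\in X^{\rm adm}$ and $\mathbb L_y\simeq V$.

By 6.3, the bundles $\mathcal E_S$ are compatible with morphisms of test objects. Assertion (i) then follows from 6.1(c) by pro-étale descent.

For a classical point $y$, consider the test object $S=\mathrm{Spa}(C)$ above $y$. Take $\iota=\mathrm{id}$, and take for $\tilde y$ the lifting given by $k(y)\subset B^+$. Then $\Lambda_S$ is the lattice $\Lambda(\mathcal F_y)$ of $D\otimes_KB=V\otimes B$. Completing the isomorphism of (i) at $\infty$ gives an isomorphism $\mathbb L_y\otimes B^+\simeq\Lambda(\mathcal F_y)$, which is $G_{k(y)}$-equivariant by functoriality. This proves (ii).

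In the situation of (iii), the lattice is $V\otimes B^+$, so $\mathcal E_S=V\otimes\mathcal O$.

**Remark 6.5.** For $N=0$, the lattice (6.2.1) is the one that Scholze attaches to a filtered connection ([Sc1] §7), and 6.4 is a form of the usual construction of local systems on admissible loci of period domains. We have described the lattice through the liftings of a point to Fontaine's thickening. Modulo $t^2$, these liftings form the rational version of the Higgs–Tate torsor of Abbes and Gros ([AG] §10).

## 7. Rigid representations

**Definition 7.1.** A Hodge–Tate representation $V$ of $G_K$ is *rigid* if it has the following property. Let $K'$ be a finite extension of $K$, $X$ a connected smooth rigid variety over $K'$, $y\in X(K')$, and $\mathbb L$ a local system on $X$ with $\mathbb L_y\simeq V|_{G_{K'}}$. Then $\mathbb L$ is Hodge–Tate.

> **Theorem 7.2.** Let $V$ be a Hodge–Tate representation of $G_K$, and $m_j$ the multiplicity of the weight $j$ in $V$.
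>
> (i) The representation $V$ is rigid if and only if $m_am_{a+1}\cdots m_b\le1$ for every critical interval $[a,b]$ of $V$.
>
> (ii) If $V$ is not rigid, there is a local system on the closed unit disc over $K$, admitting a $\mathbb Z_p$-lattice, whose fibre at the origin is $V$ and which is Hodge–Tate at no other classical point.

Condition (3.1.1) is unchanged by finite extensions of $K$. If it holds, $V$ is rigid by 5.3(ii).

Suppose that it fails. Let $\mathcal F$ be the family over $\mathbb A^1_K$ given by 4.4. By 6.4, it defines a local system $\mathbb L$ on an open neighbourhood of $0$, with $\mathbb L_0\simeq V$. By 6.4(ii) and (3.2.4), $\mathbb L_y$ is not Hodge–Tate at any classical point $y\ne0$. For $q$ large enough, $\mathbb L$ is defined and admits a lattice on the disc $|x|\le|p|^q$ (2.2), which is isomorphic to the closed unit disc. This proves both assertions.

> **Corollary 7.3.** Let $(m_j)_{j\in\mathbb Z}$ be non-negative integers, almost all zero. Every Hodge–Tate representation of $G_K$ with multiplicities $(m_j)$ is rigid if and only if $m_jm_{j+1}\le1$ for all $j$. In particular, in every rank $\ge3$ there is a $\mathbb Z_p$-local system on the closed unit disc over $K$ that is Hodge–Tate at the origin and nowhere else.

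Indeed, if $a<b$ and $m_a\cdots m_b\ge2$, then $m_jm_{j+1}\ge2$ for some $j\in[a,b-1]$. So the condition is sufficient, by 7.2.

Suppose conversely that $m_jm_{j+1}\ge2$. By 3.3, there is a non-split extension $E$ of $\mathbb Q_p(-j)$ by $\mathbb Q_p(-j-1)$. It is Hodge–Tate and not de Rham, so $[j,j+1]$ is its only critical interval. Add Tate twists of $\mathbb Q_p$ to $E$ so as to obtain the prescribed multiplicities. This does not change the critical intervals, so the resulting representation is not rigid.

> **Corollary 7.4.** Let $V$ be a Hodge–Tate representation of $G_K$.
>
> (i) The representation $V$ is de Rham if and only if $V\oplus U$ is rigid for every finite direct sum $U$ of Tate twists of $\mathbb Q_p$.
>
> (ii) If $\dim V\ge3$ and the weights of $V$ lie in $\{0,1\}$, then $V$ is rigid if and only if it is de Rham.

The critical intervals of $V\oplus U$ are those of $V$. If $V$ is de Rham, there are none. Otherwise, let $[a,b]$ be one of them. Then $m_a\geq1$, and (3.1.1) fails for $V\oplus\bigoplus_{j=a}^b\mathbb Q_p(-j)$. In the situation of (ii), we have $[a,b]=[0,1]$, both $m_0$ and $m_1$ are positive, and $m_0+m_1\ge3$. Hence $m_0m_1\ge2$.

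**Remarks 7.5.** (i) Shimizu's theorem in rank at most two is the case $\sum_jm_j\le2$ of 7.3.

(ii) Rigidity is not determined by the weights and the failure of the de Rham property. Let $E$ be a non-split extension of $\mathbb Q_p$ by $\mathbb Q_p(-1)$. The representations $E\oplus\mathbb Q_p(-2)^{\oplus2}$ and $\mathbb Q_p\oplus E(-1)\oplus\mathbb Q_p(-2)$ have the same weights, and neither is de Rham. The first is rigid and the second is not.

(iii) Fontaine showed that if $V$ is not de Rham, then $V\otimes B$ contains a stable lattice whose reduction is not Hodge–Tate ([Fo] 3.21). Gao and Wang have extended this to local systems [GW]. In these terms, 7.2 decides when such a lattice can be reached from $V\otimes B^+$ by a deformation satisfying Griffiths transversality.

## 8. Hodge–Tate loci

**8.1.** Let $n\ge1$ be an integer and put $r=n+2$. Choose pairwise distinct unramified characters $\alpha_0,\dots,\alpha_n\colon G_K\to\mathbb Z_p^\times$. By 3.3, there is an extension
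$$0\to W=\bigoplus_{i=0}^n\alpha_i(-1)\to V\to\mathbb Q_p(1)\to0\tag{8.1.1}$$
whose pushout to each $\alpha_i(-1)$ is non-split. Moreover $V$ is not de Rham.

Let $(D,N,F)$ be the triple of $V$, and $H\subset D$ the hyperplane corresponding to $W$. We have
$$F^{-1}=D,\qquad F^0=F^1=H,\qquad F^2=0.$$
Since $W$ is de Rham and $V$ is not, the kernel of $N$ is $H$. Its image is a line $Kv$, which lies in $H$ because $N$ is nilpotent.

Let $G$ be the $N$-stable filtration defined by $G^0=D$, $G^1=H$ and $G^2=0$. The lattice $\Lambda(G)$ contains $\Lambda(F)=V\otimes B^+$ with colength one. We write $\mathcal G$ for the modification of $V\otimes\mathcal O$ by $\Lambda(G)$ on $\mathrm{FF}_{\mathrm{Spa}(C)}$. It is $G_K$-equivariant.

> **Lemma 8.2.** The bundle $\mathcal G$ is isomorphic to $\mathcal O(1/r)$.

The bundle $\mathcal G$ has degree $1$. It has no negative slope, since it contains a trivial bundle of the same rank. By 6.1(b), it is isomorphic to $\mathcal O(1/s)\oplus\mathcal O^{r-s}$ for some $s\geq1$. The space $Q=\mathrm{Hom}(\mathcal G,\mathcal O)$ is then a subrepresentation of $V^\vee$ of dimension $r-s$, and we must show that it is zero.

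Put $V''=Q^\vee$, and let $V'$ be the kernel of the surjection $V\to V''$. This surjection extends to a morphism $\mathcal G\to V''\otimes\mathcal O$, so it maps $\Lambda(G)$ into $V''\otimes B^+$. As $G^0=D$, the triple $(D'',N,F)$ of $V''$ satisfies $F^0=D''$. Thus $-1$ is not a weight of $V''$, and must be a weight of $V'$. It follows that $V'$ surjects onto $\mathbb Q_p(1)$.

Since the $\alpha_i$ are distinct, $V'\cap W$ is the sum of some of the $\alpha_i(-1)$. If it omitted $\alpha_i(-1)$, the image of $V'$ would split the corresponding pushout of (8.1.1). Hence $V'=V$ and $Q=0$.

> **Theorem 8.3.** For every $n\ge1$, there is a local system $\mathbb L$ of rank $n+2$ on $\mathbb P^{n,\rm an}_K$, with weights $0$ and $1$ of multiplicities $2$ and $n$, such that:
>
> (i) the Hodge–Tate locus of $\mathbb L$ is the set of classical points of a $K$-rational hyperplane;
>
> (ii) every endomorphism of the restriction of $\mathbb L$ to $\mathbb P^{n,\rm an}_C$ is a scalar.

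Let $X\simeq\mathbb P^n_K$ be the variety of hyperplanes of $H$, and $\mathcal H\subset H\otimes\mathcal O_X$ the universal hyperplane. The quotient $(H\otimes\mathcal O_X)/\mathcal H$ is the ample line bundle $\mathcal O_X(1)$. Put
$$\mathcal F^0=D\otimes\mathcal O_X,\qquad\mathcal F^1=\mathcal H,\qquad\mathcal F^2=0.\tag{8.3.1}$$
This is a family of filtrations of $(D,N)$, since $N\mathcal H=0$ and transversality is automatic for a filtration with two consecutive jumps.

For a test object $S$ over $C$, put $\Lambda'_S=\Lambda(G)\otimes_{B^+}B^+(R)$. By (6.2.1), we have
$$t\Lambda'_S\subset\Lambda_S\subset\Lambda'_S,\qquad\Lambda'_S/\Lambda_S\simeq y^*\mathcal O_X(1).\tag{8.3.2}$$
At a geometric point, $\mathcal E_S$ is therefore a subsheaf of $\mathcal O(1/r)$ of rank $r$ and degree $0$, by 8.2. A subbundle of $\mathcal E_S$ of rank $s<r$ has degree at most $s/r<1$, hence at most $0$. So $\mathcal E_S$ is semistable of degree $0$, and thus trivial. This shows that $X^{\rm adm}=X^{\rm an}$, and 6.4 gives a local system $\mathbb L$ on $X^{\rm an}$ with the stated weights.

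(i) Let $y$ be a classical point. The operator $N$ vanishes on $\mathrm{gr}^1=\mathcal H_y$. It vanishes on $\mathrm{gr}^0=(D\otimes k(y))/\mathcal H_y$ if and only if $v\in\mathcal H_y$. This condition defines a $K$-rational hyperplane of $X$, and we conclude by 6.4(ii) and (3.2.4).

(ii) Let $u$ be an endomorphism of $\mathbb L$ over $X^{\rm an}_C$. It acts on $\mathcal E_S$ and on $\Lambda_S$, functorially in the test object $S$ over $C$. By (8.3.2), the composite maps
$$t\Lambda'_S/t\Lambda_S\xrightarrow{\ u\ }\Lambda_S/t\Lambda_S\longrightarrow\Lambda'_S/t\Lambda'_S$$
define a morphism $\mathcal O_X(1)\otimes\widehat{\mathcal O}\to\widehat{\mathcal O}^{\,r}$ on the pro-étale site of $X_C^{\rm an}$. The direct image of $\widehat{\mathcal O}$ on the étale site is $\mathcal O$ ([Sc2] 3.23), and $H^0(\mathbb P^n_C,\mathcal O(-1))=0$. So this morphism is zero.

It follows that $u$ preserves $\Lambda'_S$, and extends to an endomorphism of the pullback of $\mathcal G$ to $\mathrm{FF}_S$. By 6.1(b) and (c), and because $X_C^{\rm an}$ is connected, these endomorphisms come from a single element $\delta$ of the division algebra $\mathrm{End}(\mathcal G)$.

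The fibre of $\mathcal G$ at $\infty$ is
$$\Lambda(G)/t\Lambda(G)=(H\otimes_KC(-1))\oplus((D/H)\otimes_KC).$$
For every $y\in X(C)$, the element $\delta$ preserves the image in this fibre of the lattice attached to $y$. These images are all the hyperplanes containing the second summand. So $\delta$ acts by a scalar $\mu$ on the quotient by that summand, which has dimension $r-1$.

The characteristic polynomial of $\delta$ has degree $r$ and coefficients in $H^0(\mathcal O)=\mathbb Q_p$. Its root $\mu$ has multiplicity at least $r-1>r/2$, hence lies in $\mathbb Q_p$. Then $\delta-\mu$ is a non-invertible element of a division algebra, so $\delta=\mu$ and $u=\mu$.

> **Corollary 8.4.** (i) Let $X$ be an affinoid variety over $K$ and $Z$ a Zariski closed subset. There is a $\mathbb Z_p$-local system on $X$ whose Hodge–Tate locus is the set of classical points of $Z$.
>
> (ii) Let $X$ be a quasi-projective $K$-scheme and $Z$ a closed subset. There is a local system on $X^{\rm an}$ whose Hodge–Tate locus is the set of closed points of $Z$.

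The formation of the Hodge–Tate locus commutes with pullback, and it turns direct sums into intersections.

(i) Write $Z$ as the common zero set of finitely many power-bounded functions. Each of them is a morphism from $X$ to the closed unit disc. Take the direct sum of the pullbacks of a rank three local system given by 7.3.

(ii) Write $Z$ as the common zero set of finitely many sections of a very ample line bundle. Each of these sections can be completed to a finite generating family. This gives a morphism to a projective space under which the zero set of the section is the preimage of a $K$-rational hyperplane. After a linear change of coordinates, this is the hyperplane of 8.3(i). Take the direct sum of the pullbacks of the local systems of 8.3.

**Remarks 8.5.** (i) By 5.3(i) and 8.4, the Hodge–Tate loci on a smooth affinoid or a smooth projective variety are exactly the Zariski closed subsets.

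(ii) Petrov proved two theorems for local systems with a lattice on a smooth geometrically connected algebraic variety: they are Hodge–Tate if they are so at one point, and they are de Rham up to a twist by a character if their geometric endomorphisms are scalars ([Pe] Proposition 1.3 and Theorem 1). He observed that his proofs need the lattice. Theorem 8.3 shows that both conclusions fail without it, already on $\mathbb P^1$. For the second, note that the Sen operator of $\mathbb L$ is not semisimple outside the hyperplane, and that twisting by a character does not change this.

(iii) The triviality of the degree zero modifications of $\mathcal O(1/r)$, used in 8.3, is the form that the surjectivity of the Gross–Hopkins period map [GH] takes on the Fargues–Fontaine curve. De Jong used that map to produce local systems without lattices on projective space [dJ].

## References

Statement numbers refer to the arXiv versions where these exist.

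[AG] A. Abbes, M. Gros, *Sur la correspondance de Simpson $p$-adique. I : étude locale*, arXiv preprint (2011).

[BHS] C. Breuil, E. Hellmann, B. Schraen, *A local model for the trianguline variety and applications*, Publ. Math. IHÉS 130 (2019).

[BK] S. Bloch, K. Kato, *$L$-functions and Tamagawa numbers of motives*, in The Grothendieck Festschrift I, Birkhäuser (1990).

[dJ] A. J. de Jong, *Étale fundamental groups of non-Archimedean analytic spaces*, Compositio Math. 97 (1995).

[FF] L. Fargues, J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge $p$-adique*, Astérisque 406 (2018).

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[Fo] J.-M. Fontaine, *Arithmétique des représentations galoisiennes $p$-adiques*, Astérisque 295 (2004).

[GH] B. Gross, M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).

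[GW] H. Gao, Y. Wang, *Strongly Hodge–Tate local systems are de Rham*, arXiv:2612.36425.

[KL] K. Kedlaya, R. Liu, *Relative $p$-adic Hodge theory: foundations*, Astérisque 371 (2015).

[LZ] R. Liu, X. Zhu, *Rigidity and a Riemann–Hilbert correspondence for $p$-adic local systems*, Invent. Math. 207 (2017), arXiv:1602.06282.

[Pe] A. Petrov, *Geometrically irreducible $p$-adic local systems are de Rham up to a twist*, Duke Math. J. 172 (2023), arXiv:2012.13372.

[Sc1] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013).

[Sc2] P. Scholze, *Perfectoid spaces: a survey*, in Current Developments in Mathematics 2012, International Press (2013).

[Sen] S. Sen, *Continuous cohomology and $p$-adic Galois representations*, Invent. Math. 62 (1980).

[Sh] K. Shimizu, *Constancy of generalized Hodge–Tate weights of a local system*, Compositio Math. 154 (2018), arXiv:1710.08888.
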